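\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\res}{{\upharpoonright}}

\title{Orthogonal Polish spaces and $\sigma$-homeomorphism types of compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short topological proof of the theorem of Kihara and Pauly that there are continuum many compact metrizable $C$-spaces none of which is a countable union of copies of subspaces of another. The proof uses no computability theory. It shows that for every totally disconnected Polish space there is another one, not countable dimensional, which shares only countable dimensional subspaces with the first. We recover the theorem in its strong form: the countable subsets of $\omega_1$ embed into the $\sigma$-embeddability order, and the spaces can be taken to be Cantor manifolds.
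\end{abstract}

\section{Introduction}

\subsection*{Descriptive Set Theory}

Write $X\leq_\sigma Y$, and say that $X$ \emph{$\sigma$-embeds} into $Y$, if $X$ is a countable union of subspaces each of which embeds into $Y$. This relation controls the finite levels of the Borel hierarchy. Indeed, by work of \name{Motto Ros} \cite{MR} and of \name{Pawlikowski} and \name{Sabok} \cite{PS}, a bijection of Polish spaces that preserves one such level in both directions is a countable union of homeomorphisms. Through a theorem of \name{Jayne} \cite{Jayne}, it also bears on the Banach algebras $\mathcal{B}^*_n(X)$ of bounded real valued functions of Baire class $n$.

Among uncountable Polish spaces, the countable dimensional ones are least for $\leq_\sigma$, and the Hilbert cube is greatest. This suggests the following question.

\begin{problem}[\name{Motto Ros}, \name{Schlicht} and \name{Selivanov} \cite{MSS}]\label{prob}
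Does some Polish space lie strictly between these two extremes?
\end{problem}

\name{Kihara} and \name{Pauly} \cite{KP} showed that there are a great many. Their main theorem \cite[Theorem 5.1]{KP}, in the strong form that they establish, reads as follows.
\begin{itemize}
\item[] There are compact metrizable $C$-spaces $K_S$, indexed by the countable sets $S\subseteq\omega_1$, such that $K_S\leq_\sigma K_T$ if and only if $S\subseteq T$. In particular, there are continuum many pairwise $\leq_\sigma$-incomparable compact metrizable $C$-spaces.
\end{itemize}
They deduce that there are continuum many finite-level Borel isomorphism types, and they realize these by Cantor manifolds \cite[Corollary 5.9 and Proposition 6.8]{KP}. We give new proofs of all of these statements.

\subsection*{Computability Theory}

The proof in \cite{KP}, which is the only earlier one we know, rests on \name{Miller}'s continuous degrees \cite{Miller}. It translates $\sigma$-embeddability into an inclusion of degree spectra relative to an oracle, and distinguishes spaces by the Turing ideals lying below their points. These ideals are controlled by means of Miller's fixed point set, the recursion theorem and an effective decomposition of $\R^n$. They are then told apart by transfinite Turing jumps, compared up to almost arithmetical reducibility.

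Two elementary observations replace this machinery. First, outside a one-dimensional set, a continuous real function on a subset of the Hilbert cube agrees at each point with some coordinate, up to a rational number (Lemma \ref{lem:rational}). So we never need to enumerate partial continuous functions. Second, if a compact set is essential for two disjoint sets of coordinates together, then one can freeze any given coordinate and remain essential for one of the two (Lemma \ref{lem:slice}). This leaves room to write arbitrary values into other coordinates. Moreover, no complexity has to be computed, since each new space is simply built against all the previous ones.

Several ideas are borrowed. From \cite[Section 5]{KP}, which builds on \cite[Lemma 9.2]{Miller}, we take the plan of writing the values of a function with $G_\delta$ graph into one of finitely many candidate coordinates, and of compactifying afterwards. Lemma \ref{lem:rational} is the translation trick behind Miller's almost totality lemma (see \cite[Lemma 3.4]{KP}), with the translation allowed to vary. The diagonal closed set and the choice of least values come from \name{Rubin}, \name{Schori} and \name{Walsh} \cite{RSW} and \name{R.~Pol} \cite{RPol}. Our essential sets are a form of \name{Holszty\'nski}'s universal maps \cite{Hol}, and Lemma \ref{lem:slice} adapts the classical argument of \name{Hurewicz} for dimension-lowering maps. Decreasing sequences of infinite dimensional compacta have also been used to build special points by \name{Zapletal} \cite{Zap} and \name{Kihara} \cite{Kih}.

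\subsection*{Summary of Results}

Section \ref{sec:prelim} collects classical facts. In Section \ref{sec:cube}, we prove the two observations above. In Section \ref{sec:main}, we prove the main theorem and derive its consequences for Borel isomorphisms and Banach algebras. In Section \ref{sec:cantor}, which is not needed for the main theorem, we turn the examples into Cantor manifolds.

\section{Preliminaries}\label{sec:prelim}

All spaces are separable and metrizable, and $Q=[0,1]^\N$ with $\N=\{0,1,\dots\}$. We write $x\res A$ for $(x_n)_{n\in A}$, and abbreviate $\{x\in Q:x_n=t\}$ to $\{x_n=t\}$. The sets $\{x_n=0\}$ and $\{x_n=1\}$ are the \emph{$n$-th faces} of $Q$. We fix a Cantor set $\Delta\subseteq[0,1]$.

\subsection{Descriptive Set Theory}

\begin{fact}[see {\cite[Sections 13.A and 15.A]{Kechris}}]\label{fact:dst}
\mbox{}
\begin{enumerate}
\item (\name{Lusin--Souslin}) A continuous injection between Polish spaces maps Borel sets to Borel sets.
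\item Given countably many Borel subsets of a Polish space, there is a finer zero-dimensional Polish topology in which they are all open.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:G}
Given countably many Borel sets $B_k\subseteq[0,1]$, there is an injection $G:[0,1]\to[0,1]$ with $G_\delta$ graph such that each $G[B_k]$ is relatively open in the range of $G$.
\end{corollary}

\begin{proof}
Take a topology $\tau$ as in Fact \ref{fact:dst} (2), and let $G$ be an embedding of $([0,1],\tau)$ into $[0,1]$. Its range $R$ is Polish, hence $G_\delta$. Since $G^{-1}$ is continuous for the usual topology, the graph of $G$ is closed in $[0,1]\times R$.
\end{proof}

\subsection{Topology and Dimension}

A space is \emph{countable dimensional} if it is a countable union of finite dimensional, or equivalently of zero-dimensional, subspaces. Such a space $\sigma$-embeds into $\Delta$, and so into every uncountable Polish space. A space is \emph{totally disconnected} if clopen sets separate its points. By the Lindel\"of property, this means that it admits a continuous injection into $\Delta$. In particular, its compact subsets are zero-dimensional.

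A closed set $L$ is a \emph{separator} of a pair $(A,B)$ if its complement is the union of two disjoint open sets $U\supseteq A$ and $V\supseteq B$.

\begin{fact}[see {\cite[Theorem 1.2.11]{Eng}}]\label{fact:sep}
If $Z\subseteq Q$ is zero-dimensional, then for every $n$ some separator of the $n$-th faces misses $Z$.
\end{fact}

A space is a \emph{$C$-space} \cite{AG} if for every sequence $(\mathcal{U}_n)$ of open covers there are families $\mathcal{V}_n$ of pairwise disjoint open sets such that $\mathcal{V}_n$ refines $\mathcal{U}_n$ and $\bigcup_n\mathcal{V}_n$ is a cover. The next two lemmas are the classical ingredients of Pol's compactum \cite{RPol}. We include their short proofs.

\begin{lemma}[\name{Lelek} \cite{Lelek}]\label{lem:lelek}
For every $G_\delta$ set $X\subseteq Q$ there is a continuous map $e$ from $Q$ onto a compact metrizable space $K$ such that $e$ embeds $X$ and $K\setminus e[X]$ is countable dimensional.
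\end{lemma}

\begin{proof}
Write $X=\bigcap_n\{d_n>0\}$, where $d_0\geq d_1\geq\cdots$ are continuous functions from $Q$ to $[0,1]$. Put $e(x)=(d_n(x),\,d_n(x)x_n)_{n\in\N}$ and $K=e[Q]$. On $X$, division recovers $x$ continuously from $e(x)$. If $x\notin X$, then $e(x)$ has only finitely many nonzero coordinates, and such sequences form a countable union of finite dimensional cubes.
\end{proof}

\begin{lemma}\label{lem:C}
Let $K=N\cup Y$ be compact. If $N$ and all compact subsets of $Y$ are countable dimensional, then $K$ is a $C$-space.
\end{lemma}

\begin{proof}
A zero-dimensional set $Z\subseteq K$ can be covered by pairwise disjoint open sets refining any given open cover $\mathcal{U}$. To see this, partition $Z$ into relatively clopen sets $V$, each contained in some $U_V\in\mathcal{U}$, and enlarge $V$ to $\{x\in U_V:d(x,V)<d(x,Z\setminus V)\}$. Now use the covers $\mathcal{U}_{2n}$ in this way to cover $N$. What remains is a compact subset of $Y$, which we cover using the $\mathcal{U}_{2n+1}$.
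\end{proof}

\section{Coordinates in the Hilbert Cube}\label{sec:cube}

\subsection{Rational Translates}

\begin{lemma}\label{lem:rational}
The set $\{(t,x)\in\R\times Q: t-x_n\notin\Rat\text{ for all }n\}$ is at most one-dimensional.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(t,(t-x_n)_{n\in\N})$ embeds it into $\R\times(\R\setminus\Rat)^\N$.
\end{proof}

\subsection{Essential Sets}

\begin{definition}
For $I\subseteq\N$ and a continuous map $f:Q\to[0,1]^I$, put
\[\Fix(f)=\{x\in Q:x\res I=f(x)\}.\]
A compact set $K\subseteq Q$ is \emph{$I$-essential} if it meets $\Fix(f)$ for every such $f$. If $K$ misses $\Fix(f)$, we call $f$ an \emph{$I$-witness} for $K$.
\end{definition}

Note that an $I$-essential set is nonempty.

\begin{lemma}\label{lem:basic}
Let $K\subseteq Q$ be compact and $I\subseteq\N$.
\begin{enumerate}
\item If $L_n$ is a separator of the $n$-th faces for each $n\notin I$, then $\bigcap_{n\notin I}L_n$ is $I$-essential.
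\item If $m\notin I$ and $K$ is $(I\cup\{m\})$-essential, then $K\cap\{x_m=t\}$ is $I$-essential for all $t\in[0,1]$.
\item Let $A\subseteq\N$ be finite. An $I$-witness for the slice $\{x\in K:x\res A=a\}$ is also an $I$-witness for $\{x\in K:x\res A\in W\}$, for some closed neighborhood $W$ of $a$. Hence the set of $a$ whose slice is $I$-essential is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Q\setminus L_n=U\sqcup V$, with $U$ and $V$ open, $\{x_n=0\}\subseteq U$ and $\{x_n=1\}\subseteq V$. Let $f_n(x)$ be $\min\{1,x_n+d(x,L_n)\}$ on $U\cup L_n$ and $\max\{0,x_n-d(x,L_n)\}$ on $V\cup L_n$. Then $f_n$ is continuous, and $L_n=\{x:x_n=f_n(x)\}$. Any continuous $f:Q\to[0,1]^I$ combines with the $f_n$ to form a self-map of $Q$. This map has a fixed point by Schauder's theorem, and the fixed point lies in $\Fix(f)\cap\bigcap_{n\notin I}L_n$.

(2) Extend a given $f:Q\to[0,1]^I$ by the constant $t$ in coordinate $m$.

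(3) If $f$ is the witness, then the projection of $K\cap\Fix(f)$ to $[0,1]^A$ is compact and misses $a$.
\end{proof}

\begin{lemma}[Slicing Lemma]\label{lem:slice}
Let $I$ and $J$ be disjoint, let $K$ be $(I\cup J)$-essential, and let $n\in\N$. Then for some $t$, the slice $K\cap\{x_n=t\}$ is $I$-essential or $J$-essential.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:basic} (3) and compactness of $[0,1]$, there is $N$ such that each slab $K\cap\{l/N\leq x_n\leq(l+1)/N\}$, $l<N$, has both an $I$-witness and a $J$-witness. The slabs with even $l$ are pairwise disjoint, so by Tietze's theorem their union has a single $I$-witness $f$. Likewise, the union of the slabs with odd $l$ has a $J$-witness $g$. Then $K$ misses $\Fix(f)\cap\Fix(g)=\Fix((f,g))$, a contradiction.
\end{proof}

\section{Structure of $\sigma$-Homeomorphism Types}\label{sec:main}

This section proves the main theorem.

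\begin{theorem}[\name{Kihara} and \name{Pauly}]\label{thm:main}
There are compact metrizable $C$-spaces $K_S$, indexed by the countable sets $S\subseteq\omega_1$, such that
\[K_S\leq_\sigma K_T\iff S\subseteq T.\]
In particular, there are continuum many pairwise $\leq_\sigma$-incomparable compact metrizable $C$-spaces.
\end{theorem}

\subsection{Orthogonality}

\begin{definition}
\mbox{}
\begin{enumerate}
\item Two spaces are \emph{orthogonal} if every space that embeds into both is countable dimensional.
\item Given $G:[0,1]\to[0,1]$, a point $x\in Q$ is \emph{$G$-closed} if for every $n$ there is $m$ with $x_m=G(x_n)$.
\end{enumerate}
\end{definition}

\begin{lemma}[Orthogonality Lemma]\label{lem:orth}
For every totally disconnected Polish space $Y$ there is a function $G:[0,1]\to[0,1]$ with $G_\delta$ graph such that every set of $G$-closed points is orthogonal to $Y$.
\end{lemma}

\begin{proof}
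Fix a continuous injection $r:Y\to\R$ and a countable base of $Y$. For a basic open set $U$ and $q\in\Rat$, the set
\[B_{U,q}=\{t\in[0,1]:t+q\in r[U]\}\]
is Borel by Fact \ref{fact:dst} (1). Corollary \ref{cor:G} gives a function $G$ with $G_\delta$ graph and open sets $V_{U,q}\subseteq[0,1]$ such that $t\in B_{U,q}$ if and only if $G(t)\in V_{U,q}$.

Let $Z$ be a set of $G$-closed points, and let $h:Z\to Y$ be an embedding. We must show that $Z$ is countable dimensional. Apply Lemma \ref{lem:rational} to the graph of $r\circ h$, which is homeomorphic to $Z$. It shows that, apart from a set of dimension at most one, $Z$ is covered by the countably many sets
\[Z_{n,q,m}=\{x\in Z: r(h(x))=x_n+q\ \text{ and }\ x_m=G(x_n)\}.\]
For $x\in Z_{n,q,m}$ and every basic open set $U$, we have
\[h(x)\in U\iff x_n\in B_{U,q}\iff x_m\in V_{U,q}.\]
Since $h$ is an embedding, the single coordinate $x_m$ therefore induces the topology of $Z_{n,q,m}$. So $Z_{n,q,m}$ embeds into $[0,1]$.
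\end{proof}

It remains to find large Polish spaces of $G$-closed points. Let $H$ consist of $0$ and the odd numbers.

\begin{lemma}[Closure Lemma]\label{lem:closure}
Let $G:[0,1]\to[0,1]$ have a $G_\delta$ graph. Then there is a totally disconnected $G_\delta$ set $X\subseteq Q$ of $G$-closed points which meets every $H$-essential compact set. In particular, $X$ is not countable dimensional.
\end{lemma}

\subsection{Construction}

The coordinate $x_0$ will code a compact set. We shrink this set to a point by freezing one coordinate after another, and each time we write the value of $G$ into a coordinate that is still free.

Let $(B_k)_{k\in\N}$ be a base of $Q$, and identify $\Delta$ with $\{0,1\}^\N$. The set
\[P=\{x\in Q: x_0\in\Delta,\text{ and }x\notin B_k\text{ whenever the $k$-th digit of $x_0$ is }1\}\]
is closed. For every closed $F\subseteq Q$ there is $c\in\Delta$ such that
\begin{equation}\label{eq:diag}
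P\cap\{x_0=c\}=F\cap\{x_0=c\}.
\end{equation}
Namely, let the $k$-th digit of $c$ be $1$ exactly when $B_k\cap F=\emptyset$.

Next, fix a bijection $s\mapsto m_s$ from the finite binary strings onto the odd numbers, and put
\[I_s=\{m_u:u\text{ extends }s\},\qquad A_s=\{0,\dots,|s|\}\cup\{m_u:u\text{ is a proper initial segment of }s\}.\]
Thus $H=\{0\}\sqcup I_\emptyset$, $\ I_s=\{m_s\}\sqcup I_{s0}\sqcup I_{s1}$, and $A_{sj}=A_s\cup\{m_s,|s|+1\}$ for $j\in\{0,1\}$.

Call $c\in\Delta$ \emph{good} if $P_0=P\cap\{x_0=c\}$ is $I_\emptyset$-essential. For good $c$, we define compact sets $P_0\supseteq P_1\supseteq\cdots$ and strings $s_k$ of length $k$ such that
\begin{itemize}
\item[] $P_k$ is $I_{s_k}$-essential, and is obtained from $P$ by fixing the values of the coordinates in $A_{s_k}$.
\end{itemize}
Given $P_k$ and $s=s_k$, let $a$ be the value of $x_k$ on $P_k$. By Lemma \ref{lem:basic} (2), the set
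\[P_k'=P_k\cap\{x_{m_s}=G(a)\}\]
is $(I_{s0}\cup I_{s1})$-essential. By the Slicing Lemma, there is a pair $(j,t)\in\{0,1\}\times[0,1]$ such that $P'_k\cap\{x_{k+1}=t\}$ is $I_{sj}$-essential. By Lemma \ref{lem:basic} (3), there is a lexicographically least such pair. With this pair, put
\[P_{k+1}=P'_k\cap\{x_{k+1}=t\},\qquad s_{k+1}=sj.\]
Every coordinate is eventually fixed, so $\bigcap_kP_k$ consists of a single point $\xi(c)$. We define
\[X=\{\xi(c):c\text{ is good}\}.\]

\begin{proof}[Proof of Lemma \ref{lem:closure}]
Each $\xi(c)$ is $G$-closed by the definition of $P_k'$. Since $\xi(c)_0=c$, the map $x\mapsto x_0$ injects $X$ into $\Delta$, so $X$ is totally disconnected.

Let $F$ be $H$-essential, and take $c$ as in (\ref{eq:diag}). Then $c$ is good by Lemma \ref{lem:basic} (2), and $\xi(c)\in P_0\subseteq F$. Thus $X$ meets $F$.

Suppose that $X$ is covered by zero-dimensional sets $Z_n\subseteq Q$, indexed by the infinitely many $n\notin H$. By Fact \ref{fact:sep}, choose separators $L_n$ of the $n$-th faces with $L_n\cap Z_n=\emptyset$. Then $\bigcap_{n\notin H}L_n$ misses $X$, yet it is $H$-essential by Lemma \ref{lem:basic} (1). This contradiction shows that $X$ is not countable dimensional.

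\begin{claim}
$X$ is $G_\delta$.
\end{claim}

For a string $s$ of length $k$, let $X_s$ be the set of all $x\in Q$ such that $x_0$ is good and the construction for $c=x_0$ gives $s_k=s$ and $x\in P_k$. Then
\[X=\bigcap_{k\in\N}\ \bigcup_{|s|=k}X_s.\]
The unions are finite, so it suffices to show by induction that each $X_s$ is $G_\delta$. By Lemma \ref{lem:basic} (3), the set
\[E_s=\bigl\{x\in P:\{y\in P:y\res A_s=x\res A_s\}\text{ is $I_s$-essential}\bigr\}\]
is closed, and $X_\emptyset=E_\emptyset$. For $|s|=k$, the construction says that $x\in X_{sj}$ if and only if
\begin{enumerate}
\item[(a)] $x\in X_s\cap E_{sj}$ and $x_{m_s}=G(x_k)$, and
\item[(b)] there are no $i\in\{0,1\}$ and $y\in E_{si}$ such that $y$ agrees with $x$ on $A_s\cup\{m_s\}$ and $(i,y_{k+1})$ is lexicographically smaller than $(j,x_{k+1})$.
\end{enumerate}
Condition (a) is $G_\delta$, by the induction hypothesis and the assumption on $G$. The set where (b) fails is a projection of a $\sigma$-compact subset of $Q\times Q$, so (b) is $G_\delta$ as well.
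\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A topological sum of countably many totally disconnected Polish spaces is again totally disconnected and Polish. So by Lemmas \ref{lem:orth} and \ref{lem:closure}, we can choose recursively, for each $\alpha<\omega_1$, a set $X_\alpha\subseteq Q$ as in Lemma \ref{lem:closure} which is orthogonal to the sum of the $X_\beta$ with $\beta<\alpha$. The $X_\alpha$ are then pairwise orthogonal, and none is countable dimensional.

For a countable set $S\subseteq\omega_1$, choose distinct numbers $t_\alpha\in\{1,1/2,1/3,\dots\}$ for $\alpha\in S$, and put
\[X_S=\bigcup_{\alpha\in S}\{t_\alpha\}\times X_\alpha.\]
This is a copy of the sum of the $X_\alpha$, $\alpha\in S$, and hence a totally disconnected $G_\delta$ subset of the Hilbert cube $[0,1]\times Q$. Lemma \ref{lem:lelek} gives a compact space $K_S$ which is the union of a copy of $X_S$ and a countable dimensional set $N_S$. By Lemma \ref{lem:C}, $K_S$ is a $C$-space.

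If $S\subsetneq T$, then $X_S$ embeds into $X_T$, and $N_S$ $\sigma$-embeds into the uncountable compact space $K_T$. Hence $K_S\leq_\sigma K_T$.

Conversely, suppose that $K_S\leq_\sigma K_T$ and $\alpha\in S\setminus T$. Then $X_\alpha$ is a countable union of sets each of which embeds into $N_T$ or into some $X_\beta$ with $\beta\in T$. All of these sets are countable dimensional, the latter by orthogonality. So $X_\alpha$ is countable dimensional, a contradiction.

Finally, the sets $\{2n+a(n):n\in\N\}$, for $a\in\{0,1\}^\N$, are pairwise incomparable under inclusion.
\end{proof}

For example, $K_{\{0\}}$ answers Problem \ref{prob}. It is not countable dimensional, and $Q\not\leq_\sigma K_{\{0\}}$ because $K_{\{1\}}$ embeds into $Q$.

\subsection{Borel Isomorphisms and Banach Algebras}

A \emph{finite-level Borel isomorphism} is a bijection which, for some finite $n\geq1$, preserves $\mathbf{\Sigma}^0_n$ sets in both directions. As in \cite{KP}, the passage to such maps uses two known theorems.

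\begin{fact}\label{fact:borel}
\mbox{}
\begin{enumerate}
\item (\cite{MR,PS}; see also \cite[Theorem 1.1]{GKN}) Let $f$ map an analytic subset of a Polish space into a Polish space. If for some finite $n\geq 1$ the preimages of $\mathbf{\Sigma}^0_n$ sets are $\mathbf{\Sigma}^0_n$, then the domain of $f$ is a countable union of sets on which $f$ is continuous.
\item (\cite{Jayne}; for $n=0$, the Banach--Stone and Gelfand--Kolmogorov theorems) If $X$ and $Y$ are compact metrizable, $n\in\N$, and $\mathcal{B}^*_n(X)$ is linearly isometric or ring isomorphic to $\mathcal{B}^*_n(Y)$, then $X$ and $Y$ are finite-level Borel isomorphic.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:borel}
If $S\not\subseteq T$, then $K_S$ is not finite-level Borel isomorphic to any Borel subset of $K_T$. Moreover, for every $n\in\N$, the algebras $\mathcal{B}^*_n(K_S)$ and $\mathcal{B}^*_n(K_T)$ are neither linearly isometric nor ring isomorphic.
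\end{corollary}

\begin{proof}
Given such an isomorphism $f$, apply Fact \ref{fact:borel} (1) to $f$ and to $f^{-1}$. This splits $K_S$ into countably many sets on which $f$ is an embedding, contrary to Theorem \ref{thm:main}. The second assertion follows by Fact \ref{fact:borel} (2).
\end{proof}

\section{Weakly Infinite Dimensional Cantor Manifolds}\label{sec:cantor}

A space is \emph{strongly infinite dimensional} if it has an infinite sequence of pairs of disjoint closed sets such that every choice of separators, one for each pair, has a common point. Following \cite{KP}, a \emph{Pol-type Cantor manifold} is a compact metrizable $C$-space in which every closed set with disconnected complement has a strongly infinite dimensional subspace.

The first such space is due to \name{E.~Pol} \cite{EPol}, and \cite{KP} invokes her construction. For completeness we give a direct one, which inserts copies of $K_S$ into a cube by the $\sin(1/x)$ device of \cite{AE}. It is in the spirit of \cite{Ols,EPol}, and we claim no novelty for the method.

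\begin{proposition}\label{prop:cantor}
For every nonempty countable $S\subseteq\omega_1$ there is a Pol-type Cantor manifold $M_S$ such that $M_S\leq_\sigma K_S$ and $M_S$ contains infinitely many disjoint copies of $K_S$.
\end{proposition}

Hence Theorem \ref{thm:main} and Corollary \ref{cor:borel} hold for the spaces $M_S$. Restricting to nonempty sets loses nothing, as we may replace $S$ by $\{0\}\cup\{1+\alpha:\alpha\in S\}$. Furthermore, if $S\subseteq T$, then the pieces of $M_S$ can be made disjoint and sent into disjoint copies of $K_T$. So the order embedding persists if $\sigma$-embeddings are required to be injective.

\begin{lemma}\label{lem:sid}
Let $X\subseteq Q$ meet every $H$-essential compact set, and let $L$ be a separator of $(\{0\}\times Q,\{1\}\times Q)$ in $[0,1]\times Q$. Then $Y=L\cap([0,1]\times X)$ is strongly infinite dimensional.
\end{lemma}

\begin{proof}
View $[0,1]\times Q$ as a Hilbert cube with one extra coordinate. For $n\notin H$, let $L'_n$ be a separator in $Y$ of $(Y\cap\{x_n\leq1/3\},\,Y\cap\{x_n\geq2/3\})$. By the extension lemma for separators \cite[Lemma 1.2.9]{Eng}, there is a separator $L_n$ of the $n$-th faces of $[0,1]\times Q$ with $L_n\cap Y\subseteq L_n'$. By Lemma \ref{lem:basic} (1), the set $L\cap\bigcap_{n\notin H}L_n$ is $H$-essential. So is its projection to $Q$, since a witness for the projection would pull back to a witness for the set. Hence the projection meets $X$, which gives a point of $Y\cap\bigcap_{n\notin H}L_n\subseteq\bigcap_{n\notin H}L'_n$.
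\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Write $K=K_S$, and let $e:[0,1]\times Q\to K$ be the map from Lemma \ref{lem:lelek}. Compose $e$ with a piecewise linear path that visits a dense sequence at the times $1/n$. This gives a continuous map $w:(0,\infty)\to K$ which clusters at every point of $K$ as its argument tends to $0$.

Choose segments $\ell_0,\ell_1,\dots$ in the interior of $[0,1]^3$ such that any two nonempty open subsets of the cube are joined by one of them. We take their endpoints in general position, so that the segments are pairwise disjoint. The set $D=[0,1]^3\setminus\bigcup_i\ell_i$ is dense. Put $w_i(b)=w(d(b,\ell_i))$ for $b\notin\ell_i$. Let $M=M_S$ be the closure in $[0,1]^3\times K^\N$ of the graph
\[\{(b,(w_i(b))_{i\in\N}):b\in D\},\]
and let $p:M\to[0,1]^3$ be the projection.

Every $(b,z)\in M$ satisfies $z_i=w_i(b)$ whenever $b\notin\ell_i$. So $p^{-1}[D]$ is the graph itself, a copy of $D$, and $(b,z)\mapsto(b,z_i)$ embeds $p^{-1}[\ell_i]$ into $\ell_i\times K$. This embedding is onto. Indeed, given $(a,y)\in\ell_i\times K$, choose $\varepsilon_n\to0$ with $w(\varepsilon_n)\to y$. Move from $a$ by $\varepsilon_n$ perpendicularly to $\ell_i$, and perturb slightly into $D$. The resulting points $b_n$ satisfy $b_n\to a$ and $w_i(b_n)\to y$, so compactness gives a preimage of $(a,y)$.

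Thus $M$ is the disjoint union of a copy of $D$ and the compact sets $\ell_i\times K$. Regard $K$ as a subset of $Q$. By Lemma \ref{lem:rational}, $[0,1]\times K$ is covered by a set of dimension at most one and the countably many sets $\{(t,x)\in[0,1]\times K:t=x_n+q\}$, with $n\in\N$ and $q\in\Rat$. Each of these embeds into $K$. Hence $M\leq_\sigma K$.

The part of $M$ outside $\bigcup_i\ell_i\times e[X_S]$ is countable dimensional. A compact subset of this union meets each $\ell_i\times K$ in a compact subset of $\ell_i\times e[X_S]$, which has dimension at most one because $X_S$ is totally disconnected. So $M$ is a $C$-space by Lemma \ref{lem:C}.

Finally, let $L\subseteq M$ be closed, with $M\setminus L=U\sqcup V$ for nonempty open sets $U$ and $V$. The graph is dense in $M$, its points are whole fibers of $p$, and $p$ is a closed map. Therefore $U\supseteq p^{-1}[U']$ and $V\supseteq p^{-1}[V']$ for some nonempty open sets $U',V'\subseteq[0,1]^3$. If $\ell_i$ joins $U'$ to $V'$, then $L\cap p^{-1}[\ell_i]$ is a separator of the two ends of $\ell_i\times K\cong[0,1]\times K$. Fix $\alpha\in S$, and pull this separator back along the map
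\[[0,1]\times Q\to[0,1]\times K,\qquad (t,x)\mapsto(t,e(t_\alpha,x)).\]
This map embeds $[0,1]\times X_\alpha$. By Lemma \ref{lem:sid}, $L$ has a strongly infinite dimensional subspace.
\end{proof}

\end{document}
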